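\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage{a4}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sb}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\paragraph{Proof:}}{$\Box$\medskip}

\begin{document}
\title{Order doubling with complex double jumps and the optimal order of linear combinations of compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A double jump with complex coefficients, projected on the real axis, is known to turn a symmetric and symplectic integrator of order $2n$ into one of order $2n+2$ that retains both properties up to order $4n+3$. We show that an explicit convex combination of the $2n$ solutions of the same order conditions has order $4n$ and still retains both properties up to order $4n+3$. Neither number can be improved. In fact, we determine all pairs of order and pseudo-symplecticity (or pseudo-symmetry) order that combinations of double jumps can reach. More generally, the highest order of a linear combination of $s$-stage compositions of a method of order $k$ is exactly $sk$. It is attained with positive weights and with time steps in any sector of half-angle greater than $\pi/(2k+2)$, and this angle is sharp. \\ \\
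{\bf Keywords:} Composition methods, complex coefficients, order barriers, pseudo-symmetry, pseudo-symplecticity.
\end{abstract}\bigskip

\section{Introduction}

Let $\varphi_\tau$ be the flow of the differential equation
\begin{equation}\label{ode}
 \dot x=f(x),
\end{equation}
and let $\Sb_\tau=\varphi_\tau+\cO(\tau^{k+1})$ be an integrator of order $k$. The shortest composition that improves on $\Sb_\tau$ is the double jump $\Sb_{a\tau}\circ\Sb_{b\tau}$, whose order is $k+1$ when
\begin{equation}\label{cond}
 a+b=1,\qquad a^{k+1}+b^{k+1}=0 .
\end{equation}
For $k=2n$ this system has $2n$ solutions, namely $(a,b)=(\gamma_\ell,\bar\gamma_\ell)$ with
\begin{equation}\label{gam}
 \gamma_\ell=\frac{\e^{i\theta_\ell}}{2\cos\theta_\ell}=\frac12+\frac i2\tan\theta_\ell,\qquad
 \theta_\ell=\frac{(2\ell+1)\pi}{2(2n+1)},\qquad -n\le\ell\le n-1 .
\end{equation}
Their real parts are positive, which is why such schemes are used for parabolic problems \cite{CCDV09,HO09}.

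Following an observation of Chambers \cite{Cha03}, Casas, Chartier, Escorihuela-Tom\`as and Zhang \cite{CCEZ21} studied the real part of $\Sb_{\gamma_\ell\tau}\circ\Sb_{\bar\gamma_\ell\tau}$. If the basic method is symmetric and symplectic, they proved that this real part has order $2n+2$ and is symmetric and symplectic up to order $4n+3$. Repeating the construction gains two orders each time the number of consecutive stages is doubled, until the order stalls at $4n+3$.

Subsequent work has dealt with linear combinations of longer compositions,
\begin{equation}\label{comb}
 R_\tau=\sum_{i}w_i\,\Sb_{a_{i1}\tau}\circ\cdots\circ\Sb_{a_{is}\tau},\qquad \sum_i w_i=1,
\end{equation}
whose terms can be evaluated in parallel. The $T$-methods of Casas and Escorihuela-Tom\`as \cite{CE22} have this form. They reach order $2n+2j\le 4n+3$ with $s=2^j$ (the cases $j\le3$ are verified there) and preserve the same properties up to order $4n+3$. Real parts of general symmetric-conjugate compositions are analysed in \cite{BCCE22}. Polynomial extrapolation reaches order $2n+2j$ with $s=j+1$ and weights of both signs, and is symplectic at least up to order $4n+1$ \cite{BCR99,CM00}. For a symmetric basic method of order two, Blanes, Casas and Shaw \cite{BCS24} showed that the order cannot exceed $4$ if $s=2$, or $6$ if $s=3$. Finally, for linear equations arising in quantum simulation, Faehrmann et al.\ \cite{FSKKE22} obtained order $sk$ from a product formula of even order $k$. Their weights have both signs, and the steps of an individual term need not add up to $\tau$.

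The starting point of this paper is that the solutions (\ref{gam}) should be used all together. The method
\begin{equation}\label{main}
 \hat R_\tau=\sum_{\ell=-n}^{n-1}w_\ell\;\Sb_{\gamma_\ell\tau}\circ\Sb_{\bar\gamma_\ell\tau},\qquad
 w_\ell=\frac{(2\cos\theta_\ell)^{4n}}{(2n+1)\binom{4n}{2n}},
\end{equation}
has order $4n$, instead of $2n+2$, and is still symmetric and symplectic up to order $4n+3$ (Proposition~\ref{p:main}). It takes $2n$ evaluations of a real basic method, only two of them in sequence, where the schemes of \cite{CCEZ21,CE22} need $2^{2n-1}$ evaluations, $2^n$ of them in sequence. We then find exactly which orders of accuracy and of preservation can be had simultaneously with double jumps (Proposition~\ref{p:region}). In Section~\ref{s:fam} we prove that the optimal order of (\ref{comb}) is $sk$ for every $s$ and $k$, even if the basic method is assumed symmetric and symplectic, and that positive weights are no obstacle to reaching it.

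\section{Combinations of double jumps, pseudo-symmetry and pseudo-symplecticity}

Since time steps are complex, we take $f$ to be analytic. By an integrator we mean a family of maps $\psi_\tau(x)$, analytic in $(\tau,x)$ for small $\tau$, with $\psi_0=\id$. All estimates are locally uniform in $x$ and can therefore be differentiated. ``Order $p$'' always means order at least $p$. The following notions go back to \cite{AC98,CL98}.

\begin{definition}
An integrator $\psi_\tau$ is \emph{pseudo-symmetric of order $q$} if $\psi_\tau\circ\psi_{-\tau}=\id+\cO(\tau^{q+1})$. For a Hamiltonian system with canonical matrix $J$, it is \emph{pseudo-symplectic of order $r$} if $(\psi_\tau')^TJ\psi_\tau'=J+\cO(\tau^{r+1})$.
\end{definition}

With a combination (\ref{comb}) we associate the linear form on polynomials
\[
 L(P)=\sum_i w_iP(a_{i1},\dots,a_{is}),
\]
and we call the points $(a_{i1},\dots,a_{is})$ its nodes. Put $\sigma=a_1+\dots+a_s$. The combination is \emph{convex} if all $w_i>0$, and it has \emph{consistent terms} if $\sigma=1$ at every node. When $s=2$ we write $(a,b)$ for $(a_1,a_2)$, and we call the combination \emph{reversible} if $L$ is unchanged by the exchange of $a$ and $b$. Let
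\[
 I=(a_1^{k+1},\dots,a_s^{k+1})\subset\C[a_1,\dots,a_s].
\]
For a homogeneous ideal, a subscript $d$ denotes its space of forms of degree $d$. Observe that $\sigma^d\in I$ if and only if $d>sk$.

\begin{lemma}\label{l:ideal}
If $\Sb_\tau$ has order $k$, then
\[
 \Sb_{a_1\tau}\circ\cdots\circ\Sb_{a_s\tau}(x)=\varphi_{\sigma\tau}(x)+\sum_{d>k}\tau^dE_d(a_1,\dots,a_s;x),
\]
where the components of $E_d(\,\cdot\,;x)$ belong to $I_d$. Hence $R_\tau$ has order $p$ if $L(\sigma^d)=1$ and $L(I_d)=0$ for all $d\le p$. With consistent terms it is enough that $L(I_p)=0$.
\end{lemma}

\begin{proof}
In $\Sb_{t_1}\circ\cdots\circ\Sb_{t_s}$ replace the factors by exact flows, one at a time. The $j$th replacement changes the composition by an analytic function of $(t_1,\dots,t_s,x)$ that is divisible by $t_j^{k+1}$. Setting $t_j=a_j\tau$ gives the expansion, and applying $L$ gives the order conditions. If the terms are consistent, then $L(P)=L(\sigma^{p-d}P)$ for $P\in I_d$.
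\end{proof}

Averaging damages symmetry and symplecticity only through terms that are at least quadratic in the local errors. This is the mechanism behind \cite{BCR99} and \cite[Proposition 1]{CCEZ21}, and we need it in the following form.

\begin{proposition}\label{p:quad}
Let $R_\tau$ be a reversible combination of consistent double jumps, of order $p$. Let $\cJ$ be a homogeneous ideal, invariant under the exchange of $a$ and $b$, that contains the components of every $E_d$. Assume that $L((\cJ^2)_\rho)=0$ for some $\rho\le2p+1$. If $\Sb_\tau$ is pseudo-symmetric of order $q$, then $R_\tau$ is pseudo-symmetric of order $\min(q,\rho)$. If $\Sb_\tau$ is pseudo-symplectic of order $r$, then $R_\tau$ is pseudo-symplectic of order $\min(r,\rho)$.
\end{proposition}

\begin{proof}
By consistency, $L$ vanishes on $(\cJ^2)_d$ for all $d\le\rho$. At the nodes write $\Sb_{a\tau}\circ\Sb_{b\tau}=\varphi_\tau+e_\tau$ and $\Sb_{b\tau}\circ\Sb_{a\tau}=\varphi_\tau+\tilde e_\tau$. Then $R_\tau=\varphi_\tau+\delta_\tau$, where $\delta_\tau=Le_\tau=L\tilde e_\tau=\cO(\tau^{p+1})$. The $x$-derivatives of $E_d$ also have components in $\cJ_d$. So $L$ sends to $\cO(\tau^{\rho+1})$ every term of a Taylor expansion that contains two or more factors taken from $e$, $\tilde e$ and their derivatives.

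At each node we have $(\varphi_\tau+e_\tau)\circ(\varphi_{-\tau}+\tilde e_{-\tau})=\id+\cO(\tau^{q+1})$. Expanding about $\varphi_{-\tau}$ and applying $L$, we find
\[
 (\varphi_\tau'\circ\varphi_{-\tau})\,\delta_{-\tau}+\delta_\tau\circ\varphi_{-\tau}=\cO(\tau^{\min(q,\rho)+1}).
\]
The left-hand side equals $R_\tau\circ R_{-\tau}-\id+\cO(\tau^{2p+2})$, which gives the first claim. In the same way, applying $L$ to $(\varphi_\tau'+e_\tau')^TJ(\varphi_\tau'+e_\tau')=J+\cO(\tau^{r+1})$ yields
\[
 (\varphi_\tau')^TJ\delta_\tau'+(\delta_\tau')^TJ\varphi_\tau'=\cO(\tau^{\min(r,\rho)+1}),
\]
and here the left-hand side is $(R_\tau')^TJR_\tau'-J+\cO(\tau^{2p+2})$.
\end{proof}

We can now analyse (\ref{main}). It will be convenient to write
\[
 \mu=a^{k+1}+b^{k+1}.
\]

\begin{proposition}\label{p:main}
Let $\Sb_\tau$ have order $2n\ge2$ and be pseudo-symmetric of order $q$. Then (\ref{main}) is a convex combination, its order is
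\[
 \left\{\begin{array}{ll}4n-1&\mbox{in all cases},\\ 4n&\mbox{if }q\ge4n,\end{array}\right.
\]
and it is pseudo-symmetric of order $\min(q,4n+3)$. If $f$ is Hamiltonian and $\Sb_\tau$ is pseudo-symplectic of order $r$, then $\hat R_\tau$ is pseudo-symplectic of order $\min(r,4n+3)$. If $\Sb_\tau$ is real for real arguments, then for real $\tau$ and $x$
\[
 \hat R_\tau=\sum_{\ell=0}^{n-1}2w_\ell\,\Re\big(\Sb_{\gamma_\ell\tau}\circ\Sb_{\bar\gamma_\ell\tau}\big).
\]
\end{proposition}

\begin{proof}
Let $P$ be a form of degree $2k$ and let $\theta$ run through $k+1$ consecutive angles spaced by $\pi/(k+1)$. Since $\sum_\theta\e^{2ij\theta}=0$ for $0<|j|\le k$,
\begin{equation}\label{roots}
 \frac1{k+1}\sum_\theta P(\e^{i\theta},\e^{-i\theta})=\mbox{coefficient of }a^kb^k\mbox{ in }P .
\end{equation}
Take $k=2n$ and the angles $\theta_{-n},\dots,\theta_{n-1},\theta_n=\pi/2$. With $c^{-1}=(k+1)\binom{2k}k$, homogeneity gives $w_\ell P(\gamma_\ell,\bar\gamma_\ell)=cP(\e^{i\theta_\ell},\e^{-i\theta_\ell})$ for $\ell<n$. Moreover $P(i,-i)=P(1,-1)$. Therefore
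\[
 L(P)=\binom{2k}k^{-1}\big(\mbox{coefficient of }a^kb^k\mbox{ in }P\big)-c\,P(1,-1).
\]
The choice $P=\sigma^{2k}$ shows that $\sum w_\ell=1$. The monomial $a^kb^k$ does not occur in elements of $I$, so the choice $P=\sigma^{2k-d}E_d$ gives $L(E_d)=0$ for $d<2k$, and $L(E_{2k})=-cE_{2k}(1,-1)$. Now $E_{2k}(1,-1)$ is the coefficient of $\tau^{2k}$ in $\Sb_\tau\circ\Sb_{-\tau}$, which is zero if $q\ge2k$. This proves the statement on the order.

Since $\theta_{-1-\ell}=-\theta_\ell$, the combination is reversible, and the last formula of the statement follows. The components of $E_{k+1}$ are multiples of $\mu$, so we may take $\cJ=(\mu)+(a,b)^{k+2}$ in Proposition~\ref{p:quad}. Every element of $(\cJ^2)_{2k+3}$ is divisible by $\mu$, which vanishes at all the nodes. Hence that proposition applies with $\rho=4n+3\le2(4n-1)+1$.
\end{proof}

\begin{remark}
For $n=1$, (\ref{main}) is the method of \cite{CCEZ21}. For $n\ge2$ the order is higher than in \cite[Proposition 2]{CCEZ21} for every $q$. In addition, the pseudo-symplecticity order no longer depends on $q$. Identity (\ref{roots}) is the classical decomposition of a monomial into powers of linear forms by means of roots of unity; see \cite{CCG12}.
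\end{remark}

One may ask whether other double jumps do better, perhaps by giving up some accuracy in exchange for better preservation. The next result answers this completely.

\begin{proposition}\label{p:region}
Let $n\ge1$, $p\ge2n+2$ and $\rho$ be integers. The following are equivalent.
\begin{enumerate}[(a)]
\item Some combination of consistent double jumps has order $p$ and is pseudo-symplectic of order $\rho$ for every Hamiltonian system and every symmetric and symplectic basic method of order $2n$.
\item The same holds with ``pseudo-symmetric'' in place of ``pseudo-symplectic''.
\item There is an even integer $m$ such that
\[
 p\le m\le4n\qquad\mbox{and}\qquad\rho\le\min(2m+1,\;8n+3-m).
\]
\end{enumerate}
When (c) holds, a single combination with real weights and coefficients in $(0,1)$ satisfies both (a) and (b).
\end{proposition}

\begin{proof}
Put $k=2n$. A linear form $\Lambda$ on the forms of degree $D$ is encoded by the polynomial $G(t)=\Lambda((ta+b)^D)$. The coefficient of $t^j$ in $G$ is a non-zero multiple of $\Lambda(a^jb^{D-j})$, and $G^{(j)}(1)$ is a non-zero multiple of $\Lambda(a^j\sigma^{D-j})$. Since $I^2=(a^{2k+2},a^{k+1}b^{k+1},b^{2k+2})$, we have the following for $D\ge2k+2$ and $k+2\le m\le2k$:
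\begin{enumerate}[(A)]
\item $\Lambda((I^2)_D)=0$ if and only if $G$ contains only powers $t^j$ with $D-k\le j\le2k+1$ or $D-2k-1\le j\le k$;
\item $\Lambda$ vanishes on the multiples of $a^{k+1}\sigma^{D-m+1}$ if and only if $(t-1)^{m-k-1}$ divides $G^{(k+1)}$.
\end{enumerate}

\medskip\noindent
\emph{(i) Construction.} Let $m$ be as in (c), let $D=4k+2-m$, and define $\Lambda$ by
\[
 G(t)=\int_0^t(t-y)^k\,y^{D-2k-1}(1-y)^{m-k-1}\,dy .
\]
This polynomial contains only powers $t^j$ with $D-k\le j\le2k+1$. So $\Lambda$ vanishes on $(I^2)_D$ and on the multiples of $b^{k+1}$. Also $G^{(k+1)}=k!\,t^{D-2k-1}(1-t)^{m-k-1}$, so that (B) applies, and $\Lambda(\sigma^D)=G(1)>0$. Symmetrize $\Lambda$ in $(a,b)$, normalize it, and represent it by Lagrange interpolation at the points $a=1-b=j/(D+2)$, $1\le j\le D+1$. We obtain a reversible combination with
\[
 L(I_{m-1})=0,\qquad L((I^2)_D)=0 .
\]

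One more order is gained in both conditions by parity. If $\Sb_\tau$ is symmetric, then $E_d(1,-1)=0$ for all $d$. Each component of $E_d$ can be written as $Q_1\mu+Q_2a^{k+1}$, and $\mu(1,-1)=0$, so $\sigma$ divides $Q_2$. We may thus take $\cJ=(\mu)+\sigma I$, for which $\cJ^2\subset(\mu^2)+\sigma I^2$. A symmetric form of odd degree is divisible by $\sigma$. As $m-k-1$ and $D-2k-1$ are odd, the symmetric parts of $\cJ_m$ and $(\cJ^2)_{D+1}$ lie in $\sigma I_{m-1}$ and $\sigma(I^2)_D$ respectively. Hence $L(\cJ_m)=0$ and $L((\cJ^2)_{D+1})=0$. The order is therefore $m$, and Proposition~\ref{p:quad} gives (a) and (b), because $D+1=8n+3-m$.

\medskip\noindent
\emph{(ii) A test problem.} Assume (a) or (b). Consider positions $(t,x)$, momenta $(\eta,y)$ and the Hamiltonian $H=\eta$, so that $\dot t=1$. Let
\[
 g(h,t)=\sum c_{ij}h^i(2t)^j\qquad(i>k\mbox{ odd},\ j\ge0)
\]
be an arbitrary real polynomial, and let $\chi_h$ be the time-one flow of the Hamiltonian $g(h,t)xy$. It fixes $t$ and multiplies $x$ and $y$ by $\e^{g}$ and $\e^{-g}$. The method $\Sb_h=\varphi_{h/2}\circ\chi_h\circ\varphi_{h/2}$ is symmetric, symplectic and of order $k$. Starting from $t=-\tau/2$, the map $R_\tau$ multiplies $x$ and $y$ by $L(\e^W)$ and $L(\e^{-W})$, where
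\[
 W=g(a\tau,b\tau/2)+g(b\tau,-a\tau/2)=\sum c_{ij}\tau^{i+j}e_{ij},\qquad e_{ij}=a^ib^j+(-1)^ja^jb^i .
\]
Let $V_d$ be the span of the $e_{ij}$ with $i+j\le d$, viewed as functions on the line $\sigma=1$. The terms linear in the $c_{ij}$ show that order $p$ forces $L(V_p)=0$.

A tilde will denote the exchange of $a$ and $b$. In case (a), the coefficient of $dx\wedge dy$ in the pull-back of the symplectic form gives $L(\e^W)L(\e^{-W})=1+\cO(\tau^{\rho+1})$, and we put $\Lambda=L$. In case (b), the $x$-component of $R_{-\tau}\circ R_\tau$ gives $L(\e^W)L(\e^{-\tilde W})=1+\cO(\tau^{\rho+1})$, and we put $\Lambda=(L+\tilde L)/2$. In both cases the terms of degree one and two in the $c_{ij}$ yield $\Lambda(W^2)=\Lambda(W)^2+\cO(\tau^{\rho+1})$. The $c_{ij}$ being arbitrary, we conclude that $\Lambda(V_p)=0$ and
\begin{equation}\label{mult}
 \Lambda(PQ)=\Lambda(P)\Lambda(Q)\qquad\mbox{for }P\in V_d,\ Q\in V_{d'},\ d+d'\le\rho .
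\end{equation}

\medskip\noindent
\emph{(iii) The barrier.} Introduce the forms
\[
 u=a-b,\qquad\nu=a^{k+1}-b^{k+1},\qquad\lambda=a^{k+1}b-ab^{k+1},\qquad\mbox{so that}\quad\sigma\nu=2\lambda+u\mu .
\]
On the line $\sigma=1$ the functions $1,a^2,b^2$ span the quadratic polynomials. It follows that, for every polynomial $Q$ of degree at most $2j$,
\[
 a^{k+1}Q+b^{k+1}\tilde Q\in V_{k+1+2j},\qquad a^{k+1}bQ-ab^{k+1}\tilde Q\in V_{k+2+2j}.
\]
Use $Q=u^{2j}$ in both relations and $Q=bu^{2j-1}$ in the first. We see that each of the forms
\begin{equation}\label{lin}
 \mu u^{2j},\qquad\lambda u^j\qquad(j\ge0)
\end{equation}
lies in $V_d$, where $d$ is its degree. Since $p\ge k+2$, we have $\Lambda(\mu)=\Lambda(\lambda)=0$. By (\ref{mult}), $\Lambda$ then vanishes on all the forms
\begin{equation}\label{quad}
 \mu^2u^{2j},\qquad\mu\lambda u^j,\qquad\lambda^2u^j
\end{equation}
of degree at most $\rho$. The square of a form (\ref{lin}) is of type (\ref{quad}). So, by (\ref{mult}) again, $\Lambda$ vanishes on the forms (\ref{lin}) of degree at most $\max(p,\lfloor\rho/2\rfloor)$.

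Let $m$ be the least even integer that is not smaller than this maximum. Then $p\le m$ and $\rho\le2m+1$. The symmetric part of $I_{m-1}$ is spanned by forms $\sigma^i\mu u^{2j}$ and $\sigma^i\nu u^{2j+1}$, and in the latter $i\ge1$ by parity. Substituting $\sigma\nu=2\lambda+u\mu$, we see that $\Lambda$ vanishes on it. From now on we replace $\Lambda$ by its symmetrization, so that $\Lambda(I_{m-1})=0$. As $\Lambda(\sigma^{m-1})=1$, we have $\sigma^{m-1}\notin I$, and hence $m\le2k$.

It remains to exclude that $\rho\ge D$, where now $D=4k+4-m$. The symmetric part of $(I^2)_D$ is spanned by forms
\[
 \sigma^i\mu^2u^{2j},\qquad\sigma^i\mu\nu u^{2j+1}\ (i\mbox{ odd}),\qquad\sigma^i\nu^2u^{2j}\ (i\mbox{ even}).
\]
If $\rho\ge D$, the same substitution and (\ref{quad}) show that $\Lambda$ vanishes on all of them, except possibly on $\nu^2u^{D-2k-2}$. This is also the only one that is non-zero at $(1,-1)$. Subtracting from $\Lambda$ a suitable multiple of the evaluation at $(1,-1)$, we obtain a symmetric linear form in degree $D$ that vanishes on $(I^2)_D$ and on $\sigma^{D-m+1}I_{m-1}$, and equals $1$ on $\sigma^D$.

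Let $G$ be its polynomial. By (A) and (B), $G^{(k+1)}$ has degree at most $k$ and is divisible by $t^{D-2k-1}(t-1)^{m-k-1}$, which has degree $k+2$. Thus $\deg G\le k$. By symmetry $G(t)=t^DG(1/t)$, and $D>2k$, so $G=0$. This contradicts $G(1)=1$. Hence $\rho\le D-1=8n+3-m$.
\end{proof}

In particular, order $4n$ cannot be exceeded, and at that order $4n+3$ cannot be exceeded either. If one only asks for order $2n+2$, the best preservation order is
\[
 2\left\lfloor\frac{8n+2}3\right\rfloor+1,
\]
which is larger than $4n+3$ for every $n\ge2$.

\begin{remark}
Method (\ref{main}) is also the shortest of its kind: it is the only reversible combination of at most $2n$ consistent double jumps that has order $4n$ in the sense of Proposition~\ref{p:region}. Indeed, step (iii) shows that such a combination vanishes on $I_{4n-1}$. Together with reversibility and $L(1)=1$, this determines $L$ on the polynomials in $a$ of degree at most $4n-1$. Let $\pi$ be the monic polynomial whose roots are its nodes, and let $\pi_\ell$ be the Lagrange basis for the points $\gamma_\ell$. Then $0=L(\pi\pi_\ell)=w_\ell\,\pi(\gamma_\ell)$ for each $\ell$. So the nodes are the $\gamma_\ell$, and the weights are $L(\pi_\ell)=w_\ell$.
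\end{remark}

\section{Families of methods of optimal order}\label{s:fam}

Order doubling does not require any symmetry if one more term is allowed. For any $k\ge1$, let $\vartheta_\ell=(2\ell-k)\pi/(2k+2)$ and $\beta_\ell=\frac12+\frac i2\tan\vartheta_\ell$. By (\ref{roots}) and Lemma~\ref{l:ideal},
\begin{equation}\label{double}
 \sum_{\ell=0}^{k}\frac{(2\cos\vartheta_\ell)^{2k}}{(k+1)\binom{2k}k}\;\Sb_{\beta_\ell\tau}\circ\Sb_{\bar\beta_\ell\tau}
\end{equation}
has order $2k$ for every basic method of order $k$. This step can be repeated indefinitely, and $j$ repetitions give order $2^jk$ with $2^j$ stages in sequence. From a symmetric method of order $2$ we get the orders $4,8,16,\dots$, whereas the recursion of \cite{CCEZ21} gives $4,6,7$ and stops there.

Repetition does not keep the real parts of the coefficients positive. The next result does, and it covers every number of stages. Part (i) is the counterpart, for nonlinear equations and consistent terms, of the formulas of \cite{FSKKE22}.

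\begin{proposition}\label{p:exist}
Let $k\ge1$ and $s\ge2$. A combination (\ref{comb}) having order $sk$ for every basic method of order $k$ can be chosen in each of the following ways.
\begin{enumerate}[(i)]
\item It has consistent terms, real weights and real positive coefficients $a_{ij}$.
\item It is convex and all $a_{ij}$ lie in the sector $\Sigma_\alpha=\{z\ne0:|\arg z|<\alpha\}$. This is possible if and only if $\alpha>\pi/(2k+2)$.
\item It is convex, it has consistent terms, and all $a_{ij}$ have positive real part. Here we assume that $s=2$ or $sk\ge N_0$, where $N_0$ is an absolute constant.
\end{enumerate}
\end{proposition}

Convex weights will be produced by duality.

\begin{lemma}\label{l:sep}
Let $\mathcal V$ be a finite-dimensional complex space of polynomials and let $\Omega\subset\C^s$ be non-empty. If no non-zero $F\in\mathcal V$ satisfies $\Re F\ge0$ on $\Omega$, then some convex combination of evaluations at points of $\Omega$ vanishes on $\mathcal V$.
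\end{lemma}

\begin{proof}
Otherwise the origin of $\mathcal V^*$ lies outside the convex hull of these evaluations. Some non-zero real linear form on $\mathcal V^*$ is then non-negative on that hull. Every such form is the real part of the pairing with some $F\in\mathcal V$.
\end{proof}

\paragraph{Proof of Proposition \ref{p:exist}:}
(i) On real forms of degree $sk$, consider the coefficient of $(a_1\cdots a_s)^k$, normalized so as to equal $1$ on $\sigma^{sk}$. This linear form vanishes on $I_{sk}$. It is a real linear combination of evaluations at points of the open simplex, since no non-zero form vanishes at all these points. Lemma~\ref{l:ideal} applies.

(ii) Let $\alpha>\pi/(2k+2)$, and let $\mathcal V$ be spanned by the polynomials $\sigma^d-1$ and the spaces $I_d$, for $d\le sk$. Suppose that $0\ne F\in\mathcal V$ has $\Re F\ge0$ on $\Sigma_\alpha^s$. Let $F_d$ be its homogeneous part of highest degree, and choose $x\in(0,\infty)^s$ with $F_d(x)\ne0$.

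If $d>k$, then $2d\alpha>\pi$, so that $\Re(\e^{id\theta}F_d(x))<0$ for some $|\theta|<\alpha$. Then $\Re F(t\e^{i\theta}x)<0$ for large $t$, which is impossible. Hence $d\le k$. Since $\sigma^j\notin I$ for $j\le sk$, it follows that $F$ is a non-constant polynomial in $\sigma$ that vanishes at $\sigma=1$. By the open mapping theorem, $\Re F$ takes negative values near $(1/s,\dots,1/s)$, which is again impossible. Lemmas~\ref{l:sep} and \ref{l:ideal} now provide the combination.

Conversely, take $f=0$ and $\Sb_\tau(x)=x+\tau^{k+1}$. Order $k+1$ requires $\sum_iw_i\sum_ja_{ij}^{k+1}=0$. If $\alpha\le\pi/(2k+2)$, every term of this sum has positive real part.

(iii) For $s=2$ use (\ref{double}). The case of large $sk$ is treated in the Appendix. $\Box$\medskip

In (ii) and (iii) one may average with the conjugate nodes, so that the method is real whenever $\Sb_\tau$ is. The critical angle in (ii) is the argument of $\gamma_0$. Thus the sector needed to gain a single order is, up to an arbitrarily small enlargement, sufficient for the optimal order. For instance, Strang splitting for a sum of symmetric negative semidefinite matrices is a contraction when $\Re\tau\ge0$. Part (ii) turns it into a contractive method of order $2s$, with $s$ stages per term and all steps in $\Sigma_{\pi/6+\varepsilon}$.

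It is easy to see that $sk$ cannot be exceeded for a general basic method. What requires proof is that symmetry, which raises the order of a pure composition for free, does not help here.

\begin{proposition}\label{p:barrier}
For every $k\ge1$ there are a linear equation and a method of order $k$ for which no combination (\ref{comb}) has order $sk+1$, whatever $s$. If $k$ is even, the equation can be taken Hamiltonian and the method symmetric and symplectic.
\end{proposition}

\begin{proof}
For the first claim take $\dot x=x$ and the Taylor method of order $k$. Then $R_\tau$ is a polynomial in $\tau$ of degree at most $sk$.

Now let $k=2n$ and let $e_0,\dots,e_{k-1}$ be the standard basis of $\R^k$. Define $A$ by $Ae_j=e_{j+1}$ for $j<k-1$ and $Ae_{k-1}=0$, and let $B=e_0e_{k-1}^T$. Then $A+B$ is the cyclic shift and $BA^jB=\delta_{j,k-1}B$. For $\dot x=(A+B)x$ we look for a method
\[
 \Sb_h=\e^{hA/2}(\mathrm{Id}+C_h)\,\e^{hA/2},\qquad
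 C_h=\sum_{i,j=0}^{k-1}c_{ij}\,h^{i+j+1}\,\frac{(-A)^i}{i!}\,B\,\frac{A^j}{j!}.
\]
Non-zero words containing $B$ twice have length at least $k+1$. Duhamel's formula therefore gives
\[
 \e^{-hA/2}\e^{h(A+B)}\e^{-hA/2}=\mathrm{Id}+\int_{-h/2}^{h/2}\e^{-tA}B\,\e^{tA}\,dt+\cO(h^{k+1}).
\]
Put $M_j=\int_{-1/2}^{1/2}t^j\,dt$ and $\omega_j=(-1)^j/(j!\,(k-1-j)!)$. The method has order $k$ if
\begin{equation}\label{c1}
 c_{ij}=M_{i+j}\qquad\mbox{for }i+j\le k-1 .
\end{equation}
It is symmetric if $C_{-h}=-C_h$ and $C_h^2=0$, and for this it suffices that
\begin{equation}\label{c2}
 c_{ij}=0\quad\mbox{for odd }i+j,\qquad\quad\sum_{j=0}^{k-1}c_{ij}\,\omega_j\,c_{k-1-j,\,l}=0\quad\mbox{for all }i,l .
\end{equation}

We take $c_{ij}=\int_{-1/2}^{1/2}\pi_i\pi_j\,dt$, where
\[
 \pi_j(t)=t^j,\qquad\pi_{k-1-j}(t)=\frac1{\omega_j}\sum_{l=0}^{n-1}z_{jl}t^l\qquad(0\le j<n)
\]
and $(z_{jl})$ is a real symmetric matrix. Since $\omega_{k-1-j}=-\omega_j$,
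\[
 \sum_{j=0}^{k-1}\omega_j\pi_j(t)\pi_{k-1-j}(t')=\sum_{j,l<n}z_{jl}\,(t^jt'^{\,l}-t^lt'^{\,j})=0,
\]
which gives the second condition in (\ref{c2}). Condition (\ref{c1}) becomes
\[
 \sum_{l=0}^{n-1}z_{jl}M_{l+i}=\omega_jM_{k-1-j+i},\qquad0\le i\le j<n .
\]
We solve these equations for $j=n-1,n-2,\dots,0$ in turn. At step $j$ the entries $z_{jl}$ with $l>j$ are already known by symmetry. The remaining ones satisfy a square system with the positive definite matrix $(M_{l+i})_{i,l\le j}$. So there is a unique symmetric solution. As $M_j=0$ for odd $j$, the matrix $((-1)^{j+l+1}z_{jl})$ is a solution too, and hence equals $(z_{jl})$. Thus every $\pi_j$ has the parity of $j$, which gives the first condition in (\ref{c2}).

The coefficient of $\tau^{sk+1}$ in $R_\tau$ is a combination of words in $A$ and $B$ of length $sk+1$ that contain $B$ at most $s$ times. The only word of this length with a non-zero entry in position $(0,k-1)$ is $B(A^{k-1}B)^s$, which contains it $s+1$ times. So that entry is $0$ for $R_\tau$, while it is $1/(sk+1)!$ for $\e^{\tau(A+B)}$. Finally, $\mathrm{diag}(\Sb_h,\Sb_{-h}^T)$ is a symmetric and symplectic method of order $k$ for the Hamiltonian $y^T(A+B)x$, and the same obstruction applies to it.
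\end{proof}

On a linear equation, a scheme that also takes linear combinations at intermediate stages can be expanded in the form (\ref{comb}). The barrier therefore holds for such schemes as well, with $s$ the number of stages in sequence. In particular, the iteration of (\ref{double}) is optimal in this sense.

Two questions are left open. We do not know whether Proposition~\ref{p:exist}(iii) holds for the finitely many pairs $(s,k)$ that it excludes, nor what the analogue of Proposition~\ref{p:region} is for $s\ge3$. Also, parts (ii) and (iii) are existence statements, and we make no claim about their efficiency.

\section{Examples}

\subsection{An eighth-order method}

Let $\Sb_\tau$ be real, symmetric, symplectic and of order $4$. Then (\ref{main}) reads
\[
 \hat R_\tau=\Big(\frac12+\frac{3\sqrt5}{14}\Big)\Re\big(\Sb_{\gamma_0\tau}\circ\Sb_{\bar\gamma_0\tau}\big)
 +\Big(\frac12-\frac{3\sqrt5}{14}\Big)\Re\big(\Sb_{\gamma_1\tau}\circ\Sb_{\bar\gamma_1\tau}\big),
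\]
with
\[
 \gamma_0=\frac12+\frac i2\sqrt{1-\frac2{\sqrt5}},\qquad\gamma_1=\frac12+\frac i2\sqrt{1+\frac2{\sqrt5}} .
\]
The first real part alone is the sixth-order method of \cite{CCEZ21}. Giving a weight of about $0.021$ to the second one raises the order to $8$, and the orders of pseudo-symmetry and pseudo-symplecticity remain $11$.

\subsection{Cost and attainable orders}

Table~\ref{tab} compares the number of evaluations of a real symmetric basic method needed to double its order. It also lists the maximal pairs given by Proposition~\ref{p:region}. The comparison concerns procedures that apply to an arbitrary basic method; compositions tailored to a second-order scheme, such as those of \cite{BCCE22}, can be cheaper on a single processor. Note also that the arguments of the $\gamma_\ell$ reach $\pi/2-\pi/(2n+1)$, which matters for problems that are stable only in a narrow sector.

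\begin{table}[h]
\centering
{\small
\begin{tabular}{|c|ccc|l|}\hline
Order & \cite{CCEZ21,CE22} & Extrapolation & Method (\ref{main}) & Maximal pairs $(p,\rho)$\\ \hline\hline
$2\to4$ & $2\ (2)$ & $3\ (2)$ & $2\ (2)$ & $(4,7)$\\
$4\to8$ & $8\ (4)$ & $6\ (3)$ & $4\ (2)$ & $(8,11),\ (6,13)$\\
$6\to12$ & $32\ (8)$ & $10\ (4)$ & $6\ (2)$ & $(12,15),\ (10,17)$\\
$8\to16$ & $128\ (16)$ & $15\ (5)$ & $8\ (2)$ & $(16,19),\ (14,21),\ (12,23)$\\ \hline
\end{tabular}}
\caption{\small Evaluations of the basic method per step, with the number performed in sequence in parentheses. The last column refers to combinations of consistent double jumps.\label{tab}}
\end{table}

\appendix
\section*{Appendix}

We prove here Proposition~\ref{p:exist}(iii) for large $N=sk$. Let
\[
 T=\{a\in\C^N:\ \sigma(a)=1,\ \Re a_j>0\mbox{ for all }j\},\qquad I=(a_1^2,\dots,a_N^2),\qquad c=(1/N,\dots,1/N).
\]
It is enough to find a convex $L$ with nodes in $T$ and $L(I_N)=0$. Indeed, the $(k+1)$th power of a sum of $k$ variables lies in $I$. Adding up the coordinates of each node in $s$ groups of $k$ then gives the required method, by Lemma~\ref{l:ideal}.

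Suppose that there is no such $L$. By Lemma~\ref{l:sep}, some non-zero $F\in I_N$ has $\Re F\ge0$ on $T$. It is not constant on $T$, because $\sigma^N\notin I$, and so $\Re F>0$ there. After averaging over permutations and conjugation, and rescaling, we may assume that $F$ is symmetric and $F(c)=1$. We shall find a point of $T$ at which $F$ is too small.

\medskip\noindent
(i) \emph{A Harnack inequality.} If $0<\delta\le1$ and $a=x+iy\in T$ has $x_j\ge\delta/N$ for all $j$, then
\begin{equation}\label{harnack}
 \max\Big(|F(a)|,\frac1{\Re F(a)}\Big)\le\Big(\frac{4N}\delta\Big)^4\e^{\pi\|y\|_1}.
\end{equation}
By continuity we may assume $y\ne0$. Put $v=y/\|y\|_1$, $x_j'=(c_j+|v_j|)/2$ and $\eta=\delta/(2N)$. The maps
\[
 \zeta\mapsto c+\zeta(x'-c),\qquad\zeta\mapsto x'+iy+\zeta(x-x')
\]
send the disc $|\zeta-\frac12|<\frac12+\eta$ into $T$. In this disc the hyperbolic distance from $0$ to $1$ is at most $2\log(2/\eta)$. The map $\zeta\mapsto x'+\zeta v$ sends the strip $|\Re\zeta|<\frac12$ into $T$, and there the distance from $0$ to $i\|y\|_1$ is $\pi\|y\|_1$. By the Schwarz--Pick lemma, the distance from $F(c)=1$ to $F(a)$ in the metric $|dw|/\Re w$ is at most $4\log(2/\eta)+\pi\|y\|_1$. This implies (\ref{harnack}).

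\medskip\noindent
(ii) \emph{Coefficient bounds.} Let $v$ be real with $\sigma(v)=0$ and $\|v\|_1\le1$. The polynomial $\phi(t)=F(c+itv)$ has degree at most $N$, and $|\phi(t)|\le(4N)^4\e^{\pi|t|}$ for real $t$. For real $|t|\ge N$, Chebyshev's bound on the growth of a polynomial outside $[-N,N]$ gives $|\phi(t)|\le(4N)^4(2\e^\pi|t|/N)^N$. Since $2\e^\pi<50$, these two bounds show that the rational function
\[
 \phi(t)\prod_{j=1}^N(1-50it/j)^{-1}
\]
is bounded by $50(4N)^4$ on the real axis. By the maximum principle the same holds in the upper half-plane. Arguing likewise in the lower one, we obtain
\[
 |\phi(t)|\le50(4N)^4(\e N)^{50|t|}\qquad\mbox{for all }t\in\C .
\]

Write $F(c+v)=\sum_{d\le N}F_d(v)$ with $F_d$ homogeneous, and set
\[
 G_d(a)=F_d(a-\sigma(a)c)=\sum_{i_1,\dots,i_d}g_{i_1\dots i_d}\,a_{i_1}\cdots a_{i_d},
\]
where $g$ is symmetric in its indices. Cauchy's inequalities bound $F_d(v)$. Passing to the entries of $g$ costs a factor $2^d$, since $\|a-\sigma(a)c\|_1\le2\|a\|_1$, and a factor $d^d/d!\le\e^d$ for polarization. Hence there is an absolute constant $C$ such that
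\begin{equation}\label{coef}
 |g_{i_1\dots i_d}|\le N^{C(1+r)}r^{-d}\qquad\mbox{for every }r\ge1 .
\end{equation}
As $F$ is symmetric, $g_{i_1\dots i_d}$ depends only on the partition $\kappa$ of $\{1,\dots,d\}$ that records which indices coincide. Let $g_d$ be its value for distinct indices, so that $G_d-g_d\sigma^d\in I$. Since $F=\sum_d\sigma^{N-d}G_d\in I$ and $\sigma^N\notin I$, we get $\sum_dg_d=0$. Therefore
\begin{equation}\label{sum}
 F(a)=\sum_{d\le N}\big(G_d(a)-g_d\big)\qquad\mbox{on }T .
\end{equation}

\medskip\noindent
(iii) \emph{A point with vanishing power sums.} Fix an integer $K\ge4C+12$. No non-zero combination of $z^2,\dots,z^K$ has non-negative real part on the right half-plane. By Lemma~\ref{l:sep}, there are distinct points $z_l$ in this half-plane and weights $\omega_l>0$ of sum $1$ such that
\[
 \sum_l\omega_lz_l^j=0,\qquad2\le j\le K .
\]
Including the conjugate points, we may assume that $\sum_l\omega_lz_l>0$. By Vandermonde's determinant there are at least $K$ points, and the Jacobian of these equations with respect to $z_1,\dots,z_{K-1}$ is invertible. For large $N$ we can thus replace the $\omega_l$ by nearby fractions $n_l/N$ of sum $1$, and restore the equations by moving these $K-1$ points slightly.

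List each $z_l$ exactly $n_l$ times and divide by the total. This gives $b\in T$ with
\[
 |b_i|\le\frac\beta N,\qquad\Re b_i\ge\frac\delta N,\qquad p_j:=\sum_ib_i^j=0\quad(2\le j\le K),
\]
where $\beta\ge1$ and $0<\delta\le1$ do not depend on $N$.

\medskip\noindent
(iv) \emph{Conclusion.} Let $m_\kappa$ be the sum of $b_{i_1}\cdots b_{i_d}$ over the indices whose pattern of coincidences is exactly $\kappa$. The rank of a partition is $d$ minus its number of blocks. M\"obius inversion in the lattice of partitions \cite[Chapter 3]{Sta12} gives
\[
 m_\kappa=\sum_{\kappa'\ge\kappa}\mathrm{mob}(\kappa,\kappa')\prod_{B\in\kappa'}p_{|B|},
\]
where $|\mathrm{mob}(\kappa,\kappa')|$ is the number of permutations of the blocks of $\kappa$ whose cycles merge them into $\kappa'$.

Let $\kappa'$ have rank $j$. The product vanishes if $1\le j<K$, and its modulus is always at most $(\beta^2/N)^j$. There are at most $\binom d2^i$ partitions $\kappa$ of rank $i$, and each of the permutations just mentioned is a product of $j-i$ transpositions. So the sum of $|\mathrm{mob}(\kappa,\kappa')|$ over all pairs with $\kappa'$ of rank $j$ is at most $(j+1)\binom d2^j\le d^{2j}$. For $d\le N^{1/4}$ and large $N$ we deduce
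\[
 \sum_{\mathrm{rank}\,\kappa\ge1}|m_\kappa|\le\sum_{j\ge K}\Big(\frac{\beta^2d^2}N\Big)^j\le2\beta^{2K}N^{-K/2}.
\]
Then (\ref{coef}) with $r=1$ gives $|G_d(b)-g_d|\le4\beta^{2K}N^{2C-K/2}$. For $d>N^{1/4}$ we use $\|b\|_1\le\beta$ and (\ref{coef}) with $r=2\beta$, which give $|G_d(b)-g_d|\le2N^{C(1+2\beta)}2^{-d}$.

Inserting these bounds in (\ref{sum}), we find $|F(b)|=\cO(N^{-5})$, with a constant independent of $F$. On the other hand, (\ref{harnack}) gives $\Re F(b)\ge(\delta/4N)^4\e^{-\pi\beta}$. This is a contradiction for large $N$. $\Box$

\end{document}
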